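\documentclass[reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\D}{\slashed{\partial}}
\newcommand{\Ah}{\hat{A}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\WP}{\mathrm{WP}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title[Crossing cusp edge spaces and moduli spaces]{Index Theory on Crossing Cusp Edge Spaces and Riemann Moduli Spaces}
\author{Claude}
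\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an index theorem for Dirac operators on spaces in which any number of incomplete cusp edges cross. If the boundary families are invertible, the operator is essentially self-adjoint, and each stratum contributes its $\Ah$-form times the product of the eta forms of the edges that meet there. For the Weil-Petersson metric on covers of the Riemann moduli space we remove the invertibility assumption. We determine when the Dirac operator is essentially self-adjoint, identify the kernels of two natural self-adjoint extensions with sheaf cohomology on the Deligne-Mumford compactification, and compute the contribution of every boundary stratum to the index. In odd genus the interior contribution is non-zero and grows at least factorially.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Along each boundary divisor of the Riemann moduli space, the Weil-Petersson metric collapses a circle to a cusp. In genus $\gamma$, as many as $3\gamma-3$ branches of these divisors meet at a point. Motivated by this example, Liu \cite{Liu} developed the index theory of Dirac operators on spaces with a single cusp edge. Here we prove an index theorem for spaces in which any number of cusp edges cross, and we determine the self-adjointness, the kernel and the index of the Weil-Petersson Dirac operator itself.

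A crossing cusp edge space has strata $Y_I$ indexed by the subsets $I\subset\{1,\dots,N\}$, with $M=Y_\emptyset$ the regular part. Near $Y_I$ it is a fibre product of bundles of cones over closed manifolds $Z_i$, $i\in I$, and the metric is asymptotic to
\begin{align}
 g_0=g_{Y_I}+\sum_{i\in I}\bigl(dx_i^2+x_i^{2k_i}g_{Z_i}\bigr),\qquad k_i\geq2.
\end{align}
The Weil-Petersson metric is modelled on the case $Z_i=S^1$, $k_i=3$, see \cite{JMMV}. We take the strata and the links $Z_i$ to be spin. We twist the Dirac operator $\D$ by a bundle which near $Y_I$ is the tensor product of a bundle $E_I\to Y_I$ with bundles on the links. The twisted Dirac operators of the links are the boundary families. Precise definitions are in Section \ref{sec:spaces}.

Since $M$ is incomplete, the first question is whether the closure of $\D$ on $C_c^\infty$ has the maximal domain $\{u\in L^2:\D u\in L^2\}$. We answer it in Section \ref{sec:esa}.

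\begin{theorem}\label{thm:esa}
On a crossing cusp edge space with invertible boundary families, $\D$ is essentially self-adjoint. Its domain is $\{u\in L^2:\nabla u\in L^2\}$ and its spectrum is discrete.
\end{theorem}

Let $\tilde\eta_i$ be the normalised Bismut-Cheeger eta form of the $i$th boundary family. Our first main result is the following formula, proved in Section \ref{sec:index}.

\begin{theorem}\label{thm:index}
On an even-dimensional crossing cusp edge space with invertible boundary families,
\begin{align}\label{eq:main}
 \ind(\D^+)=\sum_{I=\{i_1<\dots<i_r\}}(-1)^r\int_{Y_I}\Ah(Y_I)\ch(E_I)\,\tilde\eta_{i_r}\wedge\dots\wedge\tilde\eta_{i_1}.
\end{align}
The sum includes $I=\emptyset$, and the $\Ah$-forms are those of the model metric.
\end{theorem}

For $N=1$ this is the formula of \cite{Liu} for twisted spin Dirac operators. For larger $N$ it says that a crossing needs no new spectral invariant, although its link is a singular space.

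We now turn to the moduli space $\cM_\gamma$, $\gamma\geq2$, where the boundary families need not be invertible. Let $M$ be a finite cover of the orbifold $\cM_\gamma$ such that $\Mb$, the normalisation of the stack $\overline{\cM}_\gamma$ in $M$, is a manifold. Its boundary $\Delta$ is then a divisor with normal crossings, possibly with self-intersections. Assume that $M$ is spin. The Prym level covers of Looijenga \cite{Lo} give infinitely many examples in each genus, see Section \ref{sec:spinors}.

We twist the Weil-Petersson Dirac operator by a flat unitary bundle $L\to M$ and a holomorphic Hermitian bundle $E\to\Mb$. On a circle of length $2\pi$ around a branch of $\Delta$, the spectrum of the boundary operator is a union of cosets $\beta+\mathbb Z$. We call the numbers $\beta$ the exponents. Choosing them in $[0,1)$ or in $(0,1]$ gives two extensions $V_a$ and $V_r$ to $\Mb$ of the bundle $V=K_M^{1/2}\otimes L\otimes E$, see Section \ref{sec:dolbeault}.

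Let $\Sigma_p$ be the manifold of points of $\Delta$ together with an ordered $p$-tuple of distinct branches through the point. Let $c_1,\dots,c_p$ be the Chern classes of the normal bundles of these branches, and let $R_j$ be the endomorphism of $L$ whose eigenvalues are the exponents along the $j$th branch. Put
\begin{align}\label{eq:Alog}
 \eta(\beta,c)=\frac1c-\frac{e^{(1/2-\beta)c}}{2\sinh(c/2)},\qquad
 \Ah_{\log}=\exp\Bigl(\sum_{j\geq1}\frac{(-1)^j\zeta(2j)}{j(2\pi)^{2j}}\,\kappa_{2j}\Bigr),
\end{align}
where the $\kappa_j$ are the Mumford classes. Our second main result is proved in Sections \ref{sec:dolbeault} and \ref{sec:wp}.

\begin{theorem}\label{thm:wp}
Let $\D$ be the Dirac operator of $(M,g_{\WP})$ twisted by $L\otimes E$.
\begin{enumerate}
\item $\D$ is essentially self-adjoint if and only if no exponent is an integer. For trivial $L$ this holds if and only if the spin structure extends to $\Mb$.
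\item In all cases $\D$ has self-adjoint extensions $\D_a$ and $\D_r$ with discrete spectrum, whose kernels are $H^*(\Mb,V_a)$ and $H^*(\Mb,V_r)$.
\item With the exponents in $[0,1)$,
\begin{align}\label{eq:wp}
\begin{split}
 \ind(\D_a^+)={}&\operatorname{rk}(L)\int_M\Ah(g_{\WP})\ch(E)\\
 &+\sum_{p\geq1}\frac{(-1)^p}{p!}\int_{\Sigma_p}\Ah_{\log}\ch(E)\,\tr\prod_{j=1}^p\eta(R_j,c_j),
\end{split}
\end{align}
and the first integral equals $\int_{\Mb}\Ah_{\log}\ch(E)$. The same formula holds for $\D_r$ with the exponents in $(0,1]$.
\end{enumerate}
\end{theorem}

Formula \eqref{eq:wp} has the shape of \eqref{eq:main}, with $\eta(\beta,c)$ as the eta form of a circle bundle, compare \cite{Zh}. It is explicit enough to produce harmonic spinors, see Section \ref{sec:spinors}. Write $\Ah(\cM_\gamma)$ for the orbifold integral of $\Ah(g_{\WP})$.

\begin{theorem}\label{thm:spinors}
There is a constant $C$ such that for every odd $\gamma\geq3$,
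\begin{align}
 (-1)^{(3\gamma-3)/2}\Ah(\cM_\gamma)\geq C^{-\gamma}(2\gamma)!.
\end{align}
If the cover $M$ has degree $\deg M$ and is ramified to order at least $m$ along every boundary divisor, then the untwisted operator satisfies
\begin{align}\label{eq:deep}
 \Bigl|\frac{\ind(\D_a^+)}{\deg M}-\Ah(\cM_\gamma)\Bigr|\leq\frac{C_\gamma}{m},
\end{align}
and so does $\D_r$. In particular, for large $m$ the space of $L^2$ harmonic spinors has dimension at least $\frac12C^{-\gamma}(2\gamma)!\deg M$, for every spin structure.
\end{theorem}

We now describe the proofs. The argument of \cite{Liu} rests on a heat kernel constructed on a blown-up space. We do not construct a heat kernel at the crossings. Instead we show that both sides of \eqref{eq:main} are invariant under bordism of singular spaces. We then show that a multiple of any such space is bordant to one that is locally a Riemannian product of spaces with a single edge. On a product the heat supertrace factors, and each factor is computed by an adiabatic limit.

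On the moduli space we use the K\"ahler structure to write $\D$ in terms of a Dolbeault complex. This lets us treat integer exponents. It also means that the analysis uses only the quasi-isometry type of $g_{\WP}$.

\bigskip

Index theory on incomplete spaces begins with the work of Cheeger \cite{Ch} and Chou \cite{Chou} on cones. Isolated cusps were treated by Lesch and Peyerimhoff \cite{LP}. Albin and Gell-Redman proved index formulas for conic edges \cite{AG1} and for iterated conic singularities \cite{AG2}, where the contributions involve forms attached to singular links. For a single cusp edge, Gell-Redman and Swoboda \cite{GS} studied the Hodge Laplacian, and Liu \cite{Liu} proved the index and signature formulas. Crossing cusp edges were introduced by Ji, Mazzeo, M\"uller and Vasy \cite{JMMV} in their study of the scalar Weil-Petersson Laplacian. The $L^2$ de Rham cohomology of $g_{\WP}$ was computed by Saper \cite{Sa}.

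The use of bordism follows the first proof of the index theorem \cite{Pa}, and the exact sequences of Section \ref{sec:split} are modelled on those of Baas \cite{Ba}. For index theory on manifolds with Baas-Sullivan singularities, see \cite{FM,De}. The local Dolbeault calculation follows the method of Zucker \cite{Zu}. The class $\Ah_{\log}$ also appears in the physics literature on the quantisation of moduli space \cite{CEMR}.

\section{Crossing cusp edge spaces}\label{sec:spaces}

\begin{defn}
A \textbf{link family} over a manifold $S$ is a fibre bundle $Z\to S$ with closed non-empty fibres, together with a vertical metric, a vertical spin structure, a horizontal distribution, and a Hermitian bundle $F\to Z$ with connection, such that the vertical Dirac operators twisted by $F$ are invertible. Its \textbf{cone bundle} is $\cC=[0,2)_x\times Z\to S$.
\end{defn}

Total spaces are oriented with the base first. A link family has a normalised eta form $\tilde\eta\in\Omega(S)$, which is natural under pullback and has the parity of the fibre dimension of $\cC$. We use two theorems of Bismut and Cheeger \cite{BC}.

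The first is the adiabatic limit. Let $S$ be closed and spin, with $\dim Z$ odd, and orient $Z$ as the boundary $\{x=0\}$ of $\cC$. For small $\epsilon$ the twisted Dirac operator $\D_{Z,\epsilon}$ of the metric $\epsilon^{-2}g_S+g_{Z/S}$ is invertible, and
\begin{align}\label{eq:adiabatic}
 \lim_{\epsilon\to0}\tfrac12\eta(\D_{Z,\epsilon})=\int_S\Ah(S)\,\tilde\eta .
\end{align}
This fixes the sign of $\tilde\eta$. The sign of the eta invariant is the one for which it enters the formula of \cite{APS} as $-\eta/2$.

The second is the transgression formula $d\tilde\eta=\pm\int_{Z/S}\Ah(Z/S)\ch(F)$. Let $\omega$ be a form on $\cC$ that vanishes near $x=2$ and whose pullback to $\{x=0\}$ comes from a form $\omega_0$ on $S$. Put
\begin{align}
 \oint\omega=\int_{\cC/S}\omega\,\Ah(Z/S)\ch(F)-\omega_0\wedge\tilde\eta .
\end{align}
By Stokes' theorem the transgression formula reads
\begin{align}\label{eq:chain}
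 d\oint\omega=\oint d\omega .
\end{align}
The signs in \eqref{eq:adiabatic} and \eqref{eq:chain} agree by the variation formula for the eta invariant, that is, by \cite{APS} applied to a cylinder.

\begin{defn}
A \textbf{crossing space} $X$ consists, for each $I\subset\{1,\dots,N\}$, of a compact spin manifold with corners $Y_I$, possibly empty, a Hermitian bundle $E_I\to Y_I$ with connection, and link families $(Z_i,F_i)$ over $Y_I$ for $i\in I$. They satisfy the following conditions.
\begin{enumerate}
\item The boundary of $Y_I$ is the union of faces $\{x_j=0\}$, $j\notin I$. Here $x_j$ is a collar coordinate, extended by the constant $2$.
\item For $I\subset K$, the part of $Y_I$ where $x_j<2$ for all $j\in K\setminus I$ is identified with the fibre product over $Y_K$ of the cone bundles $\cC_j$, $j\in K\setminus I$. On this set $E_I=E_K\otimes\bigotimes_{j\in K\setminus I}F_j$, while the families $Z_i$, $i\in I$, and the functions $x_l$, $l\notin K$, are pulled back from $Y_K$. These identifications are compatible with composition of inclusions.
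\item Near $Y_K$ the spin structure of $M=Y_\emptyset$ is the product of those of $Y_K$ and of the $\cC_j$, $j\in K$, in increasing order.
\end{enumerate}
\end{defn}

Collars are understood to extend slightly past $2$. Fix integers $k_j\geq2$. A \textbf{product-type metric} is a system of metrics $g_I$ on the interiors of the $Y_I$ such that on each fibre product in (2),
\begin{align}
 g_I=g_K+\sum_{j\in K\setminus I}\bigl(dx_j^2+r_j(x_j)^2g_{Z_j}\bigr).
\end{align}
Here $r_j$ is smooth, positive on $(0,2]$, and a constant multiple of $x^{k_j}$ near $0$. Such systems exist for any choice of the $r_j$, by downward induction on $|I|$, and they form a convex set. We write $g_0$ for the metric on $M$ and put
\begin{align}
 \rho=\min_jx_j,\qquad w=\sum_jx_j^{-k_j}.
\end{align}
A \textbf{crossing cusp edge metric} is a metric $g=g_0+h$ with $|h|=o(1)$ and $|\nabla h|=o(w)$ as $\rho\to0$, measured with $g_0$. For $N=1$ this class contains the exact metrics of \cite{Liu}. Theorems \ref{thm:esa} and \ref{thm:index} concern the Dirac operator of such a metric, twisted by $E_\emptyset$.

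Fix a smooth function $\chi$ equal to $1$ on $[0,\frac43]$ and to $0$ on $[\frac53,\infty)$. The functions
\begin{align}
 \chi_K=\prod_{j\in K}\chi(x_j)\prod_{j\notin K}(1-\chi(x_j))
\end{align}
sum to $1$ and have bounded gradients. Each $\chi_K$ is supported in the chart
\[
 U_K=\{x_j<2\text{ for }j\in K,\ \ x_j>1\text{ for }j\notin K\}.
\]
On $U_K$, identify a vector $v$ tangent to $Z_j$ with $r_j^{-1}v$. Let $\nabla^\oplus$ be the direct sum of the connection of $Y_K$, the trivial connections in the $x_j$, and the vertical connections of the $Z_j$. The Koszul formula gives the Levi-Civita connection of $g_0$ as
\begin{align}\label{eq:LC}
 \nabla=\nabla^\oplus+\sum_{j\in K}\bigl(r_j'\,\omega_{j,0}+r_j\,\omega_{j,1}+r_j^2\,\omega_{j,2}\bigr).
\end{align}
The $\omega_{j,l}$ are smooth and independent of $x$. The form $\omega_{j,0}$ exchanges $\partial_{x_j}$ with vectors tangent to $Z_j$. The other two are built from the second fundamental form and the curvature of $Z_j\to Y_K$. If $g_K$ is replaced by $\epsilon^{-2}g_K$, then in orthonormal frames $\omega_{j,l}$ is multiplied by $\epsilon^l$.

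Call a system of connections on the bundles $TY_I$ \textbf{adapted} if its pullback to each face $\{x_j=0\}$ is the direct sum of the connection of $Y_{I\cup j}$, the trivial connection, and the vertical connection of $Z_j$. Since $r_j(0)=r_j'(0)=0$, formula \eqref{eq:LC} and its analogues on the $Y_I$ show that the Levi-Civita connections are adapted.

A \textbf{basic form} is a system of forms $\omega_I$ on the $Y_I$ such that $\omega_I$ is the pullback of $\omega_{I\cup j}$ near $\{x_j=0\}$. Given adapted connections, put
\begin{align}
 \cI(\omega)=\sum_{I=\{i_1<\dots<i_r\}}(-1)^r\int_{Y_I}\omega_I\,\Ah(Y_I)\ch(E_I)\,\tilde\eta_{i_r}\wedge\dots\wedge\tilde\eta_{i_1}.
\end{align}
We write $\cI(X)=\cI(1)$. This is the right side of \eqref{eq:main}.

\begin{lemma}\label{lem:stokes}
For every basic form $\omega$ we have $\cI(d\omega)=0$.
\end{lemma}

\begin{proof}
We may assume that $\omega$ is supported in $U_K$, where $K=\{j_1<\dots<j_s\}$. Consider the closed form $\alpha=\Ah(M)\ch(E_K)\prod_{j\in K}\Ah(Z_j/Y_K)^{-1}$ on this chart. Because the connections are adapted, its pullback to each face descends to the corresponding stratum. Expanding the operators $\oint$ gives
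\begin{align}\label{eq:iterated}
 \cI(\omega)=\int_{Y_K}\oint_{j_1}\cdots\oint_{j_s}\omega\wedge\alpha .
\end{align}
The term indexed by $I$ arises by choosing the eta form for $j\in I$ and the fibre integral for $j\in K\setminus I$. The sign from moving $\tilde\eta_j$ past a fibre integral is the sign in the orientation of $Y_I$, since $\tilde\eta_j$ and the fibre of $\cC_j$ have the same parity. Now apply \eqref{eq:chain} and Stokes' theorem on $Y_K$.
\end{proof}

\section{Essential self-adjointness}\label{sec:esa}

In this section the dimension of $M$ may be even or odd.

\begin{lemma}\label{lem:hardy}
For a crossing cusp edge metric and $u\in C_c^\infty$ supported in the interior,
\begin{align}\label{eq:hardy}
 \|wu\|+\|\nabla u\|\leq C(\|\D u\|+\|u\|).
\end{align}
\end{lemma}

\begin{proof}
First let $g=g_0$. We may assume that $u$ is supported in $U_K$. Conjugate by $\prod_j r_j^{f_j/2}$, where $f_j$ is the fibre dimension of $Z_j$. By \eqref{eq:LC},
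\begin{align}
 \D=\D_h+\sum_{j\in K}\bigl(\operatorname{cl}(\partial_{x_j})\partial_{x_j}+r_j^{-1}\D_j\bigr)+B.
\end{align}
Here $\D_h$ is the symmetric horizontal Dirac operator, $\D_j$ is the Dirac operator along $Z_j$, and $B$ is a bounded endomorphism. The operators $\D_h$ and $\D_j$ are independent of $x$ and anticommute with every $\operatorname{cl}(\partial_{x_l})$. The $\D_j$ anticommute with each other, since they act on different factors of a fibre product. The anticommutator $A_j$ of $\D_h$ and $\D_j$ is a first order operator along $Z_j$. Therefore
\begin{align}\label{eq:square}
\begin{split}
 \|(\D-B)u\|^2=\|\D_hu\|^2+\sum_j\Bigl(&\|\partial_{x_j}u\|^2+\|r_j^{-1}\D_ju\|^2\\
 &+\bigl\langle\bigl(r_j^{-1}A_j-r_j'r_j^{-2}\operatorname{cl}(\partial_{x_j})\D_j\bigr)u,u\bigr\rangle\Bigr).
\end{split}
\end{align}
By invertibility, $\|u\|+\|A_ju\|\leq C\|\D_ju\|$ on each fibre. The last term is thus at most $C\|r_j^{-1}\D_ju\|\,\|x_j^{-1}u\|$ in absolute value, and we get
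\[
 \sum_j\|x_j^{-k_j}u\|\leq C\Bigl(\|\D u\|+\|u\|+\sum_j\|x_j^{-1}u\|\Bigr).
\]
As $k_j\geq2$, we have $x_j^{-1}\leq\delta x_j^{-k_j}+C_\delta$ for any $\delta>0$. This gives the bound on $\|wu\|$. The curvature term in the Lichnerowicz formula is $O(w^2)$, which gives the bound on $\|\nabla u\|$.

For $g=g_0+h$, identify the spinor bundles as in \cite{BG} and the $L^2$ spaces by the ratio of the volume forms. Then
\begin{align}\label{eq:perturb}
 |(\D_g-\D_{g_0})u|\leq C(|h|\,|\nabla u|+|\nabla h|\,|u|),
\end{align}
and the two connections differ by $O(|\nabla h|)$. Near $\rho=0$ these errors are absorbed by the left side of \eqref{eq:hardy}. Away from $\rho=0$ we use interior ellipticity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:esa}]
Let $u,\D u\in L^2$. The sections $(\rho-\delta)_+u$ have compact support, lie in $H^1$, and are bounded in the graph norm uniformly in $\delta$. Apply \eqref{eq:hardy} to them and let $\delta\to0$. Since $w\geq c\rho^{-2}$, we find $\rho^{-1}u\in L^2$. It follows that $(1-\chi(\rho/\delta))u\to u$ in the graph norm, so $\D$ is essentially self-adjoint. The description of the domain follows from \eqref{eq:hardy}. Since $w\to\infty$ at the boundary, Rellich's lemma shows that the domain embeds compactly in $L^2$.
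\end{proof}

Any two crossing cusp edge metrics on $X$ are quasi-isometric, and the covariant derivative of their difference is $O(w)$. Along the segment joining them, the estimate \eqref{eq:perturb} shows that $\D^+$ is a norm continuous family of Fredholm operators on a fixed domain. So in even dimensions the index depends only on $X$, and we denote it by $\ind(X)$.

\begin{lemma}\label{lem:local}
Let $X$ have a product-type metric. Then $\phi(\D)$ is of trace class for every Schwartz function $\phi$. Let $a$ be a bounded endomorphism, and suppose that a second such space $X'$ agrees with $X$ on the $\delta$-neighbourhood of the support of $a$. If $\hat\phi$ is supported in $(-\delta,\delta)$, then $\Tr(a\phi(\D))=\Tr(a\phi(\D'))$. Moreover
\begin{align}\label{eq:local}
 \Tr(ae^{-t\D^2})-\Tr(ae^{-t\D'^2})=O(t^\infty).
\end{align}
\end{lemma}

\begin{proof}
On the spectral subspace $|\D|\leq\lambda$, with $\lambda\geq1$, we have $\|wu\|+\|\nabla u\|\leq C\lambda\|u\|$. Put $v=(1-\chi(\rho/\epsilon))u$, where $\epsilon=c\lambda^{-1/2}$ and $c$ is small. Then $\|v\|\geq\frac12\|u\|$ and $\|\nabla v\|\leq C\lambda\|v\|$. On $\{\rho\geq\epsilon\}$ the metric is comparable, up to a power of $\epsilon$, with a smooth metric on the compact manifold $M$. By the min-max principle, the dimension of the spectral subspace is at most polynomial in $\lambda$. This proves the first claim.

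Lipschitz functions preserve the domain, and their commutators with $\D$ are bounded by their Lipschitz constants. The usual energy estimate then shows that $e^{is\D}$ has propagation speed one. The domains are the maximal ones, so for $|s|<\delta$ the two wave groups agree on sections supported in the support of $a$. This proves the second claim. Finally, $e^{-t\lambda^2}$ is the sum of a function with Fourier transform supported in $(-\delta,\delta)$ and a function that is $O(t^\infty)$ in the Schwartz topology.
\end{proof}

\section{Bordism invariance}\label{sec:bordism}

A \textbf{bordism} $W$ is defined in the same way as a crossing space, except that its strata have one further boundary face. These faces form a crossing space $\partial W$, near which all data are products with an interval. The negative of a crossing space is obtained by reversing the spin structures of all its strata.

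\begin{proposition}\label{prop:bordism}
If $X=\partial W$ has even dimension, then $\ind(X)=0$, and $\cI(X)=0$ for any adapted connections.
\end{proposition}

\begin{proof}
Form the double of $W$ with a neck $[-3,3]_s\times X$ inserted, and extend the metric and connections of $X$ to it as products on the neck. Let $\theta$ be a function of $s$ that equals $0$ for $s\leq-1$ and $1$ for $s\geq1$, extended by these constants to the two halves. By Lemma \ref{lem:stokes}, $\pm\cI(X)=\cI(d\theta)=0$.

For the index we use a trace version of the partitioned manifold argument, compare \cite{Hi}. Let $\D$ be the Dirac operator of the double. Choose an even Schwartz function $\phi\geq0$ with $\phi(0)>0$ and $\hat\phi$ supported in $(-1,1)$. Computing in a basis of eigenspinors gives
\[
 \Tr\bigl(\operatorname{cl}(d\theta)\phi(\D)\bigr)=\Tr\bigl([\D,\theta]\phi(\D)\bigr)=0.
\]
By Lemma \ref{lem:local} the left side can be computed on $(\mathbb R/8\mathbb Z)\times X$. There $\D^2=\D_X^2-\partial_s^2$, and $\operatorname{cl}(ds)$ is $\pm i$ times the grading of $X$. Up to the factor $\pm i$, the trace is
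\[
 \frac18\sum_{\xi\in\frac\pi4\mathbb Z}\Str\phi\Bigl(\sqrt{\D_X^2+\xi^2}\Bigr)=\frac{\ind(X)}8\sum_{\xi\in\frac\pi4\mathbb Z}\phi(\xi).
\]
The last sum is positive, so $\ind(X)=0$.
\end{proof}

Applied to a cylinder, this shows that $\cI(X)$ does not depend on the adapted connections.

\section{Split spaces}\label{sec:split}

For each closed spin manifold with a Hermitian bundle, consider the space of metrics and connections whose Dirac operator is invertible, and take its homotopy quotient by the automorphism group. Let $\mathcal B$ be the disjoint union of these quotients over all isomorphism classes. Invertibility is an open condition and the horizontal data form a contractible set, so $\mathcal B$ classifies link families up to concordance.

Let $\Omega^I$ be the bordism group of closed spin manifolds with a vector bundle and link families indexed by $I$. Then
\[
 \Omega^I=\Omega^{\mathrm{spin}}_*\Bigl(\coprod_nBU(n)\times\mathcal B^I\Bigr).
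\]
Rational spin bordism is rational homology with coefficients in $\Omega^{\mathrm{spin}}_*\otimes\mathbb Q$. We can therefore choose closed spin manifolds $P_a$, $a\in A$, with link families, whose classes form a basis of $H_*(\mathcal B;\mathbb Q)$. Let $\cC_a\to P_a$ be their cone bundles, each of pure dimension. By the K\"unneth theorem the map
\begin{align}\label{eq:kunneth}
 \bigoplus_{\mathbf a\in A^I}\Omega^\emptyset\longrightarrow\Omega^I,\qquad Q\longmapsto Q\times\prod_{i\in I}P_{a_i},
\end{align}
is an isomorphism after tensoring with $\mathbb Q$.

\begin{defn}
A crossing space, or a bordism, is \textbf{split} if it is given with decompositions
\[
 Y_I=\coprod_{\mathbf a\in A^I}Q_{\mathbf a}\times\prod_{i\in I}P_{a_i}
\]
with the following properties. The bundle $E_I$ is pulled back from the $Q_{\mathbf a}$, and the $i$th link family from the $P_{a_i}$. For $J$ disjoint from $I$, the part of $Q_{\mathbf a}$ where $x_j<2$ for all $j\in J$ is $\coprod_{\mathbf b\in A^J}Q_{\mathbf a,\mathbf b}\times\prod_{j\in J}\cC_{b_j}$, and these products induce the identifications of the crossing space.
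\end{defn}

\begin{proposition}\label{prop:split}
Every crossing space has a positive multiple that is bordant to a split space.
\end{proposition}

\begin{proof}
Let $\cS$ be a collection of subsets of $\{1,\dots,N\}$ that is closed under taking subsets. Let $\Omega[\cS]$ be the bordism group of crossing spaces with $Y_I=\emptyset$ for $I\notin\cS$, the same condition being imposed on bordisms. If $I\neq\emptyset$ is maximal in $\cS$, then $Y_I$ is closed. Put $\cS'=\cS\setminus\{I\}$. We construct an exact sequence
\begin{align}\label{eq:exact}
 \cdots\to\Omega[\cS']\to\Omega[\cS]\to\Omega^I\to\Omega[\cS']\to\cdots
\end{align}
whose first map is the inclusion and whose second map is $X\mapsto Y_I$.

To define the third map, choose a smooth function $\psi$ that vanishes on $[0,1]$, has positive derivative on $(1,2]$, and satisfies $\psi(\frac32)>1$. For $Y$ representing a class in $\Omega^I$, let $T(Y)$ be the subset $\{\sum_{i\in I}\psi(x_i)\leq1\}$ of the fibre product of its cone bundles. Let $\Lambda(Y)$ be the hypersurface $\{\sum_i\psi(x_i)=1\}$. Where $x_i<1$ its equation does not involve $x_i$. So $\Lambda(Y)$ is a crossing space, once its collars are reparametrised, and its strata are indexed by the proper subsets of $I$. The third map is $Y\mapsto\Lambda(Y)$.

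Consecutive maps compose to zero. Indeed, $\Lambda(Y)$ bounds $T(Y)$ in $\Omega[\cS]$, and $\Lambda(Y_I)$ bounds the complement of $T(Y_I)$ in $\Omega[\cS']$. Exactness follows from three constructions.
\begin{enumerate}
\item If $Y_I=\partial Y'$, attach $T(Y')$ to $[0,1]\times X$ along $\{1\}\times T(Y_I)$. This is a bordism from $X$ to a space with empty $I$th stratum.
\item If $\Lambda(Y)$ bounds in $\Omega[\cS']$, glue $T(Y)$ to a null bordism. The result has $I$th stratum $Y$.
\item If $X$ represents a class in $\Omega[\cS']$ and bounds $W$ in $\Omega[\cS]$, then the stratum $W_I$ is closed. Removing $T(W_I)$ leaves a bordism from $X$ to $\Lambda(W_I)$.
\end{enumerate}

All these constructions preserve split structures. So the bordism groups of split spaces fit into the same sequence, with $\bigoplus_{\mathbf a}\Omega^\emptyset$ in place of $\Omega^I$. This sequence maps to \eqref{eq:exact}, and on the third terms the map is \eqref{eq:kunneth}, up to the sign of each summand. For $\cS=\{\emptyset\}$ the split and unsplit groups coincide. By induction on $|\cS|$ and the five lemma, they are rationally isomorphic for every $\cS$.
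\end{proof}

\section{Index formula}\label{sec:index}

We first compute the contribution of a single edge. Let $\cC\to P$ be the cone bundle of a link family $Z$ over a closed spin manifold, and let $\mu>0$ be a lower bound for the absolute values of the vertical eigenvalues. Choose the warping function $r$ so that
\begin{align}\label{eq:slow}
 |r'|\leq\mu/2,\qquad r\text{ is constant on }[1,2].
\end{align}
The double $\hat\cC$ along $x=2$ is a crossing space with one edge. We regard $\chi(x)$ as a function on the first half of $\hat\cC$, extended by zero.

\begin{lemma}\label{lem:cone}
If $\dim\cC$ is even, then $\lim_{t\to0}\Str(\chi e^{-t\D^2})=\cI(\chi)$ on $\hat\cC$.
\end{lemma}

\begin{proof}
Give $P$ the metric $\epsilon^{-2}g_P$ and impose the Atiyah-Patodi-Singer condition at $x=2$. The proof of the index formula in \cite{APS} patches the heat operator of a half cylinder to that of the double. By Lemma \ref{lem:local} it applies here. The contribution of the half cylinder has a limit as $t\to0$, by \cite{BF}. Thus
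\begin{align}\label{eq:aps}
 \lim_{t\to0}\Str(\chi e^{-t\D^2})=\ind_{\mathrm{APS}}+\tfrac12\bigl(\dim\ker\D_{Z,\epsilon}-\eta(\D_{Z,\epsilon})\bigr).
\end{align}
The sign reflects that $\{x=2\}$ and $\{x=0\}$ have opposite boundary orientations. The constant factor $r(2)$ in the fibre metric does not affect \eqref{eq:adiabatic}, since the eta invariant is scale invariant. Let $\ell(\epsilon)$ be the limit in \eqref{eq:aps} minus $\cI(\chi)$.

We claim that $\ell$ is constant. Give the two halves of $\hat\cC$ the parameters $1$ and $\epsilon$, and join them by a cylinder with an interpolating metric. The numbers $\ind(\hat\cC)$ and $\cI(\hat\cC)$ do not depend on the metric, and for a symmetric metric they vanish by reflection. The McKean-Singer formula, with the local index theorem on the middle part, gives
\[
 0=\ind(\hat\cC)-\cI(\hat\cC)=\ell(1)-\ell(\epsilon).
\]

Now let $\epsilon\to0$. The operator $\D_{Z,\epsilon}$ becomes invertible, so $\ind_{\mathrm{APS}}$ counts $L^2$ solutions on $\cC$ with a half cylinder attached. In \eqref{eq:square} both $B$ and the anticommutator are now $O(\epsilon)$. By \eqref{eq:slow}, the term containing $r'$ is at most half of the vertical term. Hence $\|\D u\|\geq c\|u\|$ for small $\epsilon$, first for compactly supported $u$ and then, using cutoffs, for all $L^2$ solutions. So $\ind_{\mathrm{APS}}=0$, and \eqref{eq:aps} tends to $-\int_P\Ah(P)\tilde\eta$.

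It remains to show that $\int_{\cC}\chi\Ah(\cC)\ch(F)\to0$. We may omit $\chi$, because the metric is a product on $[1,2]$. For $\nabla^\oplus$ the integrand has no $dx$ component, so its integral is zero. The two connections agree at $x=0$, so the integral for $\nabla$ equals the integral of a transgression form at $x=2$. This is $O(\epsilon)$ by \eqref{eq:LC}. Therefore $\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
By Propositions \ref{prop:bordism} and \ref{prop:split} we may assume that $X$ is split. Only finitely many $P_a$ occur in it. Choose the $r_j$ to satisfy \eqref{eq:slow} for all of them, and choose the metrics $g_I$ to respect the product decompositions.

The chart $U_K$ is then a disjoint union of open subsets of Riemannian products $Q_{\mathbf a}\times\prod_{j\in K}\cC_{a_j}$. On each of them $\chi_K=\psi\prod_j\chi(x_j)$, where $\psi$ has compact support in the interior of $Q_{\mathbf a}$. Embed a neighbourhood of that support in a closed spin manifold $\hat Q$ by doubling. By \eqref{eq:local}, the contribution of this piece to $\lim_{t\to0}\Str(\chi_Ke^{-t\D^2})$ can be computed on $\hat Q\times\prod_j\hat\cC_{a_j}$.

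Suppose that one factor has odd dimension. Then so does the product of the others. The two half-spinor bundles are isomorphic by a map that commutes with $\D^2$, so the supertrace is zero. The contribution to $\cI(\chi_K)$ is also zero, for reasons of degree.

Suppose instead that all factors have even dimension. Then the supertrace is the product of the supertraces of the factors. By the local index theorem and Lemma \ref{lem:cone}, its limit is
\[
 \int_{Q_{\mathbf a}}\psi\,\Ah(Q_{\mathbf a})\ch(E_K)\cdot\prod_{j\in K}\int_{P_{a_j}}\oint\chi\,\frac{\Ah(\cC_{a_j})}{\Ah(Z_{a_j}/P_{a_j})}.
\]
By \eqref{eq:iterated} this is the contribution of the piece to $\cI(\chi_K)$.

Summing over all pieces and all $K$, the McKean-Singer formula gives $\ind(X)=\cI(X)$.
\end{proof}

\section{Dolbeault complexes}\label{sec:dolbeault}

From now on $M$ is the cover of $\cM_\gamma$ in Theorem \ref{thm:wp}, and $d=3\gamma-3$. Near a point of $\Delta$ choose holomorphic coordinates $(t,s)$ with $\Delta=\{t_1\cdots t_p=0\}$, and put $u_j=-\log|t_j|$. Since $\Mb$ is smooth, the map to $\overline{\cM}_\gamma$ has the local form $t_j\mapsto t_j^{m_j}$. By Masur's asymptotics \cite{Ma}, $g_{\WP}$ is quasi-isometric to
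\begin{align}\label{eq:masur}
 \sum_{j=1}^p\frac{|dt_j|^2}{|t_j|^2u_j^3}+|ds|^2 .
\end{align}
In particular, smooth functions on $\Mb$ have bounded gradient, and so do the functions $x_j=u_j^{-1/2}$.

The metric is K\"ahler, so a spin structure is a square root $K_M^{1/2}$, and
\[
 \D=\sqrt2(\dbar+\dbar^*)\quad\text{on }(0,*)\text{-forms with values in }V=K_M^{1/2}\otimes L\otimes E.
\]
The form $\bigwedge_j(dt_j/t_j)\wedge ds$ has squared norm comparable to $\prod_j u_j^3$. Take a multivalued square root of it, multiply by multivalued flat sections of $L$ that diagonalise the local monodromy, and multiply by a frame of $E$. Suitable factors $\prod_j t_j^{\beta_j}$ make these products single valued. We obtain a holomorphic frame of $V$ in which the metric is quasi-isometric to a diagonal one, with entries
\begin{align}\label{eq:frame}
 |e|^2\asymp\prod_j|t_j|^{2\beta_j}u_j^{3/2}.
\end{align}
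The $\beta_j$, which are determined modulo $\mathbb Z$, are the exponents. The frames with $\beta_j\in[0,1)$ define the bundle $V_a$ on $\Mb$, and those with $\beta_j\in(0,1]$ define $V_r$. For trivial $L$ the exponent is $\frac12$ where the spin structure extends across $\Delta$, and an integer where it does not.

The bundle $K_M\otimes V^*$ has the same form. Its frame $dt\wedge ds\otimes e^*$ has exponents $1-\beta_j$, so
\begin{align}\label{eq:dual}
 (K_M\otimes V^*)_a=K_{\Mb}\otimes V_r^*.
\end{align}

We begin with one variable.

\begin{lemma}\label{lem:disc}
On the punctured disc $\{u>1\}$ with the metrics \eqref{eq:masur} and \eqref{eq:frame}, there is a compact operator $G$ from $L^2$ forms of type $(0,1)$ to $L^2$ sections such that $\dbar G=1$. If $f$ lies in the maximal domain of $\dbar$ and vanishes near $u=1$, then $G\dbar f=f$. If $\beta\notin\mathbb Z$, then for every real $b$,
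\begin{align}\label{eq:gain}
 \|x^bGv\|\leq C_b\|x^{b+3}v\|.
\end{align}
\end{lemma}

\begin{proof}
Write forms as multiples of $d\bar t/\bar t$, expand in Fourier series in $\arg t$, and remove the factor $|t|^\beta$ from the norms. Up to a constant, $\dbar$ becomes the direct sum of the operators
\[
 \partial_u+\nu\colon L^2(u^{-3/2}du)\to L^2(u^{3/2}du),\qquad\nu\in\beta+\mathbb Z.
\]
Define
\[
 G_\nu v(u)=\int_1^ue^{-\nu(u-u')}v(u')\,du'\quad(\nu\geq0),\qquad
 G_\nu v(u)=-\int_u^\infty e^{-\nu(u-u')}v(u')\,du'\quad(\nu<0).
\]
Each $G_\nu$ is a right inverse. It is Hilbert-Schmidt, because its kernel is bounded and $u^{-3/2}$ is integrable.

Let $\nu\neq0$. Since $u/u'$ and $u'/u$ are at most $1+|u-u'|$, Young's inequality shows that $G_\nu$ is bounded on $L^2(u^qdu)$ for each $q$, with norm $O(1/|\nu|)$. This proves that $G=\bigoplus G_\nu$ is compact, and it proves \eqref{eq:gain}.

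Finally, each mode of $G\dbar f-f$ is a multiple of $e^{-\nu u}$. It is zero for $\nu\geq0$ because it vanishes at $u=1$, and for $\nu<0$ because it lies in $L^2$.
\end{proof}

The maximal and minimal extensions of $\dbar$ are Hilbert complexes. They define the self-adjoint operators
\[
 \D_a=\sqrt2\bigl(\dbar_{\max}+(\dbar_{\max})^*\bigr),\qquad\D_r=\sqrt2\bigl(\dbar_{\min}+(\dbar_{\min})^*\bigr).
\]
We use the following facts from \cite{BL}.
\begin{enumerate}
\item On a Riemannian product, the maximal complex is the tensor product of the maximal complexes of the factors, and its Laplacian is the sum of theirs.
\item Discreteness of the spectrum of a Hilbert complex is unchanged when the inner products are replaced by equivalent ones.
\item If the spectrum is discrete, the kernel of the Laplacian is isomorphic to the cohomology.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:wp}(2)]
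The forms that lie locally on $\Mb$ in the maximal domain make up a complex of sheaves. These sheaves are fine, since smooth functions have bounded gradient. On a polydisc with the model metrics, the complex is a direct sum of tensor products of complexes in one variable. Each of these has surjective differential, by Lemma \ref{lem:disc} or its standard analogue on a smooth disc. So the Laplacian is bounded below in positive degrees, and the complex of sheaves is exact there.

A monomial $\prod_j t_j^{n_j}e$ is square integrable exactly when $n_j+\beta_j\geq0$ for all $j$. So the complex is a resolution of $V_a$, and its global cohomology is $H^*(\Mb,V_a)$.

For discreteness, first consider $\mathbb P^1$ with one cusp of the model form. By Lemma \ref{lem:disc} near the cusp and Rellich's lemma elsewhere, the maximal domain in degree zero embeds compactly in $L^2$. The cohomology in degree one is finite dimensional by the argument above. Hence this complex has discrete spectrum. By (1), so do the model complexes on $(\mathbb P^1)^d$.

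Now let $\theta$ be a smooth function supported in a small chart of $\Mb$. Embed the chart in $(\mathbb P^1)^d$, and modify the model metrics so that they equal the true metrics near the support of $\theta$. By (2) the spectrum remains discrete. Thus multiplication by $\theta$ is compact from the domain of $\D_a$ to $L^2$. A partition of unity shows that $\D_a$ has discrete spectrum, and (3) gives its kernel.

The conjugate-linear Hodge star takes $\D_r$ on $V$ to $\D_a$ on $K_M\otimes V^*$, up to signs. The statements for $\D_r$ follow from \eqref{eq:dual} and Serre duality.
\end{proof}

Essential self-adjointness is not in general a quasi-isometry invariant, so it needs a separate argument.

\begin{proof}[Proof of Theorem \ref{thm:wp}(1)]
Suppose that no exponent is an integer. Let $v\in C_c^\infty(M)$ be supported in a chart, and fix $j$. Let $H$ remove $d\bar t_j$ from a form and apply $G$ in the variable $t_j$. By Lemma \ref{lem:disc}, $\dbar H+H\dbar=1$ on compactly supported forms. The bound \eqref{eq:gain} holds for $H$ in the true metrics, since they are quasi-isometric to the model ones. With $y=x_j^{-6}v$ we get
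\begin{align*}
 \|x_j^{-3}v\|^2&=\langle\dbar^*v,Hy\rangle+\langle v,H\dbar y\rangle\\
 &\leq C\|x_j^{-3}v\|\bigl(\|\dbar^*v\|+\|x_j^6\dbar y\|\bigr)
 \leq C\|x_j^{-3}v\|\bigl(\|\D v\|+\|x_j^{-1}v\|\bigr).
\end{align*}
Absorbing the last term gives $\|x_j^{-3}v\|\leq C(\|\D v\|+\|v\|)$. The distance $\rho$ to $\Delta$ is locally comparable to $\min_jx_j$. So a partition of unity gives $\|\rho^{-3}v\|\leq C(\|\D v\|+\|v\|)$ on $C_c^\infty(M)$. The proof of Theorem \ref{thm:esa} now shows that $\D$ is essentially self-adjoint.

Conversely, suppose that some frame element $e$ has exponent $0$ near a smooth point of $\Delta$. Let $\theta$ be a real cutoff function at that point, and put
\[
 f=\theta e,\qquad v=\theta\,\frac{dt_1}{t_1}\wedge ds\wedge d\bar s\otimes e^*.
\]
Both lie in the maximal domains of $\dbar$, since $u^{3/2}u^{-3}$ is integrable. By the residue theorem,
\[
 \int_M(\dbar f\wedge v+f\,\dbar v)=\pm2\pi i\int_\Delta\theta^2\,ds\wedge d\bar s\neq0.
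\]
The left side would vanish if $f$ were in the minimal domain. Hence $\D_a\neq\D_r$.
\end{proof}

\section{Index of the Weil-Petersson Dirac operator}\label{sec:wp}

Let $T_{\log}=T\Mb(-\log\Delta)$.

\begin{lemma}\label{lem:kappa}
We have $\Ah(T_{\log})=\Ah_{\log}$. The form $\Ah(g_{\WP})$ is integrable and represents this class as a current on $\Mb$.
\end{lemma}

\begin{proof}
Liu, Sun and Yau \cite{LSY} proved that $g_{\WP}$ is a good metric on $T_{\log}$ in the sense of Mumford. By \cite{Mu1}, the Chern-Weil forms of a good metric are integrable and represent the corresponding classes as currents. This gives the second claim.

The dual of $T_{\log}$ is the pullback of $\pi_*\omega^2$, where $\omega$ is the relative dualising sheaf of the universal curve. Apply Grothendieck-Riemann-Roch as in \cite{Mu3}. The component $\ch_j(\pi_*\omega^2)$ is $B_{j+1}(2)\kappa_j/(j+1)!$ plus a boundary class proportional to the Bernoulli number $B_{j+1}$. For even $j\geq2$ we have $B_{j+1}=0$ and $B_{j+1}(2)=j+1$. So the even power sums of the Chern roots of $T_{\log}$ are the $\kappa_{2j}$. The first claim follows from
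\[
 \log\frac{z/2}{\sinh(z/2)}=\sum_{j\geq1}\frac{(-1)^j\zeta(2j)}{j(2\pi)^{2j}}z^{2j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}(3)]
By part (2) and the Riemann-Roch theorem,
\begin{align}\label{eq:RR}
 \ind(\D_a^+)=\int_{\Mb}\Ah(\Mb)\,e^{-c_1(K_{\Mb})/2}\ch(V_a).
\end{align}
We choose representatives of these classes that isolate the boundary.

On an immersed tubular neighbourhood of $\Sigma_1$, choose a smooth function $\sigma\geq0$ that is $|t|^2$ times a positive function near $\Sigma_1$, is positive elsewhere, and equals $1$ outside a small neighbourhood of $\Sigma_1$. Locally on $\Mb$ this gives one function $\sigma_j$ for each branch of $\Delta$. The form $\delta_j=-\frac i{2\pi}\partial\dbar\log\sigma_j$ extends smoothly across the branch and is a Thom form for it. Sums and products over $j$ below run over the local branches.

The quotient $T\Mb/T_{\log}$ is the direct image of the normal bundle of $\Sigma_1$. By Grothendieck-Riemann-Roch, its Chern character is represented by $\sum_j(e^{\delta_j}-1)$. Hence $\Ah(\Mb)$ is represented by
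\[
 \Ah_{\log}\prod_j\frac{\delta_j/2}{\sinh(\delta_j/2)}.
\]

For $\ch(V_a)$ we use residues, as in \cite{EV}. Give $V$ the tensor product $\nabla$ of the connections of $L$ and $E$ with the square root of a smooth connection on $K_{\Mb}(\Delta)$. In a frame of $V_a$, its connection form is $\sum_jR_j\,dt_j/t_j$ plus a smooth form. The $R_j$ are functions of the local monodromies, so they are parallel and commute with each other. Therefore $\nabla-\sum_jR_j\,\partial\log\sigma_j$ is a smooth connection on $V_a$, with Chern character
\[
 \ch(E)\,e^{c_1(K_{\Mb}(\Delta))/2}\,\tr\exp\Bigl(-\sum_jR_j\delta_j\Bigr).
\]
The class of $\Delta$ is represented by $\sum_j\delta_j$. So \eqref{eq:RR} becomes
\[
 \int_{\Mb}\Ah_{\log}\ch(E)\,\tr\prod_j\frac{\delta_j\,e^{(1/2-R_j)\delta_j}}{2\sinh(\delta_j/2)}
 =\int_{\Mb}\Ah_{\log}\ch(E)\,\tr\prod_j\bigl(1-\delta_j\,\eta(R_j,\delta_j)\bigr).
\]

Expand the product. The product of the $\delta_j$ over $p$ distinct branches is a Thom form for their intersection, on which $\delta_j$ represents $c_j$. Each set of $p$ branches occurs $p!$ times in $\Sigma_p$. This gives the boundary terms of \eqref{eq:wp}, and Lemma \ref{lem:kappa} gives the interior term. The proof for $V_r$ is the same.
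\end{proof}

\section{Harmonic spinors}\label{sec:spinors}

We first check that suitable covers exist. Looijenga \cite{Lo} proved that the Prym level covers of even level $k\geq6$ have smooth compactifications. Their ramification orders along all boundary divisors tend to infinity with $k$. If $4$ divides $k$, they dominate the abelian level $4$ cover, on which the determinant $\lambda$ of the Hodge bundle has a square root by the theta transformation formula \cite{Ig}. Since $K_M=\lambda^{13}$ by \cite{Mu2}, these covers are spin.

\begin{proof}[Proof of Theorem \ref{thm:spinors}]
Put $n=(3\gamma-3)/2$. By Lemma \ref{lem:kappa},
\[
 (-1)^n\Ah(\cM_\gamma)=(2\pi)^{-2n}\int_{\overline{\cM}_\gamma}\exp\Bigl(\sum_{j\geq1}\frac{\zeta(2j)}j\kappa_{2j}\Bigr).
\]
Every monomial in the $\kappa_j$ has non-negative integral, because it is an intersection number of nef classes on a fibre power of the universal curve. So replacing $\zeta(2j)$ by $1$ gives a lower bound.

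Write $\langle\tau_{d_1}\cdots\tau_{d_l}\rangle=\int_{\overline{\cM}_{\gamma,l}}\prod_i\psi_i^{d_i}$. By \cite{AC}, the pushforward of $\psi_1^3\cdots\psi_n^3$ to $\overline{\cM}_\gamma$ is a sum over permutations of $n$ letters, in which each cycle of length $j$ contributes a factor $\kappa_{2j}$. The cycle index formula gives
\[
 \int_{\overline{\cM}_\gamma}\exp\Bigl(\sum_{j\geq1}\frac{\kappa_{2j}}j\Bigr)=\frac{\langle\tau_3^n\rangle}{n!}.
\]

Put $\tilde\tau_l=(2l+1)!!\,\tau_l$. All terms in the Virasoro recursion \cite{DVV,Ko} are non-negative. Keeping only those that merge two marked points gives
\[
 \langle\tilde\tau_l\,\tilde\tau_3^{\,q}\rangle\geq7q\,\langle\tilde\tau_{l+2}\,\tilde\tau_3^{\,q-1}\rangle .
\]
We iterate this from $l=3$, $q=n-1$, and use $\langle\tau_{3\gamma-2}\rangle=1/(24^\gamma\gamma!)$. The result is
\[
 (-1)^n\Ah(\cM_\gamma)\geq\frac{(6\gamma-3)!!}{7n\,(60\pi^2)^n\,24^\gamma\,\gamma!}\geq C^{-\gamma}(2\gamma)!.
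\]

It remains to bound the boundary terms in \eqref{eq:wp}. The manifold $\Sigma_p$ maps to the corresponding stack for $\overline{\cM}_\gamma$, with total degree at most $m^{-p}\deg M$ over each component. The class $\Ah_{\log}$ is a pullback under this map, and $c_j$ is a pullback divided by the ramification order $m_j$. Each Taylor coefficient of $\eta(\beta,\cdot)$ is bounded for $\beta\in[0,1]$. So the sum over $p\geq1$ is at most $C_\gamma\deg M/m$ in absolute value. This proves \eqref{eq:deep}. The last claim of the theorem follows because $\dim\ker\D_a\geq|\ind(\D_a^+)|$.
\end{proof}

\begin{thebibliography}{CEMR}

\bibitem[AG16]{AG1} P. Albin and J. Gell-Redman, The index of Dirac operators on incomplete edge spaces, \emph{SIGMA} 12 (2016), 089.

\bibitem[AG23]{AG2} P. Albin and J. Gell-Redman, The index formula for families of Dirac type operators on pseudomanifolds, \emph{J. Differential Geom.} 125 (2023).

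\bibitem[AC96]{AC} E. Arbarello and M. Cornalba, Combinatorial and algebro-geometric cohomology classes on the moduli spaces of curves, \emph{J. Algebraic Geom.} 5 (1996).

\bibitem[APS75]{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, Spectral asymmetry and Riemannian geometry I, \emph{Math. Proc. Cambridge Philos. Soc.} 77 (1975).

\bibitem[Baa73]{Ba} N. A. Baas, On bordism theory of manifolds with singularities, \emph{Math. Scand.} 33 (1973).

\bibitem[BC89]{BC} J.-M. Bismut and J. Cheeger, $\eta$-invariants and their adiabatic limits, \emph{J. Amer. Math. Soc.} 2 (1989).

\bibitem[BF86]{BF} J.-M. Bismut and D. S. Freed, The analysis of elliptic families II, \emph{Comm. Math. Phys.} 107 (1986).

\bibitem[BG92]{BG} J.-P. Bourguignon and P. Gauduchon, Spineurs, op\'erateurs de Dirac et variations de m\'etriques, \emph{Comm. Math. Phys.} 144 (1992).

\bibitem[BL92]{BL} J. Br\"uning and M. Lesch, Hilbert complexes, \emph{J. Funct. Anal.} 108 (1992).

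\bibitem[Che83]{Ch} J. Cheeger, Spectral geometry of singular Riemannian spaces, \emph{J. Differential Geom.} 18 (1983).

\bibitem[Cho85]{Chou} A. W. Chou, The Dirac operator on spaces with conical singularities and positive scalar curvatures, \emph{Trans. Amer. Math. Soc.} 289 (1985).

\bibitem[CEMR24]{CEMR} S. Collier, L. Eberhardt, B. M\"uhlmann and V. A. Rodriguez, The Virasoro minimal string, \emph{SciPost Phys.} 16 (2024).

\bibitem[Dee14]{De} R. J. Deeley, Index theory for manifolds with Baas-Sullivan singularities, arXiv:1402.4996.

\bibitem[DVV91]{DVV} R. Dijkgraaf, H. Verlinde and E. Verlinde, Loop equations and Virasoro constraints in non-perturbative two-dimensional quantum gravity, \emph{Nuclear Phys. B} 348 (1991).

\bibitem[EV86]{EV} H. Esnault and E. Viehweg, Logarithmic de Rham complexes and vanishing theorems, \emph{Invent. Math.} 86 (1986).

\bibitem[FM92]{FM} D. S. Freed and R. B. Melrose, A mod $k$ index theorem, \emph{Invent. Math.} 107 (1992).

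\bibitem[GS19]{GS} J. Gell-Redman and J. Swoboda, Spectral and Hodge theory of `Witt' incomplete cusp edge spaces, \emph{Comment. Math. Helv.} 94 (2019).

\bibitem[Hig91]{Hi} N. Higson, A note on the cobordism invariance of the index, \emph{Topology} 30 (1991).

\bibitem[Igu64]{Ig} J. Igusa, On the graded ring of theta-constants, \emph{Amer. J. Math.} 86 (1964).

\bibitem[JMMV14]{JMMV} L. Ji, R. Mazzeo, W. M\"uller and A. Vasy, Spectral theory for the Weil-Petersson Laplacian on the Riemann moduli space, \emph{Comment. Math. Helv.} 89 (2014).

\bibitem[Kon92]{Ko} M. Kontsevich, Intersection theory on the moduli space of curves and the matrix Airy function, \emph{Comm. Math. Phys.} 147 (1992).

\bibitem[LP98]{LP} M. Lesch and N. Peyerimhoff, On index formulas for manifolds with metric horns, \emph{Comm. Partial Differential Equations} 23 (1998).

\bibitem[Liu25]{Liu} J. Liu, Index theory on incomplete cusp edge spaces, arXiv preprint, August 2025.

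\bibitem[LSY08]{LSY} K. Liu, X. Sun and S.-T. Yau, Good geometry on the curve moduli, \emph{Publ. Res. Inst. Math. Sci.} 44 (2008).

\bibitem[Loo94]{Lo} E. Looijenga, Smooth Deligne-Mumford compactifications by means of Prym level structures, \emph{J. Algebraic Geom.} 3 (1994).

\bibitem[Mas76]{Ma} H. Masur, Extension of the Weil-Petersson metric to the boundary of Teichm\"uller space, \emph{Duke Math. J.} 43 (1976).

\bibitem[Mum77a]{Mu1} D. Mumford, Hirzebruch's proportionality theorem in the non-compact case, \emph{Invent. Math.} 42 (1977).

\bibitem[Mum77b]{Mu2} D. Mumford, Stability of projective varieties, \emph{Enseign. Math.} 23 (1977).

\bibitem[Mum83]{Mu3} D. Mumford, Towards an enumerative geometry of the moduli space of curves, in \emph{Arithmetic and Geometry II}, Birkh\"auser, 1983.

\bibitem[Pal65]{Pa} R. S. Palais, \emph{Seminar on the Atiyah-Singer Index Theorem}, Ann. of Math. Studies 57, Princeton, 1965.

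\bibitem[Sap93]{Sa} L. Saper, $L^2$-cohomology of the Weil-Petersson metric, \emph{Contemp. Math.} 150 (1993).

\bibitem[Zha94]{Zh} W. Zhang, Circle bundles, adiabatic limits of $\eta$-invariants and Rokhlin congruences, \emph{Ann. Inst. Fourier} 44 (1994).

\bibitem[Zuc79]{Zu} S. Zucker, Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric, \emph{Ann. of Math.} 109 (1979).

\end{thebibliography}

\end{document}
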